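\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\newcommand{\oEff}{\overline{\operatorname{Eff}}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
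\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Lang--Trotter polygons with arbitrarily many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are infinitely many Lang--Trotter polygons with $n$ vertices for every $n\ge21$. Thus the Picard number of a toric elliptic pair is unbounded. We also prove that for every prime $p$ there is a Lang--Trotter polygon whose toric surface, blown up at a general point, has a non-polyhedral pseudo-effective cone in characteristic~$p$. Both questions were raised by Castravet, Laface, Tevelev and Ugaglia. The construction uses no computer. It starts from the observation that the plane, blown up repeatedly along a germ of the curve $y=x^\lambda$, is a contraction of a blown-up toric surface when $\lambda\ge2$ is an integer, and it then treats $\lambda$ as a continuous parameter.
\end{abstract}

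\maketitle

\section{Introduction}

The effective cone of a projective toric surface is read off from its fan. After one blow-up at the identity $e$ of the torus, the cone need not even be polyhedral. This was discovered by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}, who deduced that $\oEff(\overline M_{0,n})$ is not polyhedral for $n\ge10$. The remaining values $n=8,9$ and $n=7$ have since been treated by Mullane \cite{Mu} and Braun \cite{Br}. This paper is about the surfaces themselves.

Let $\Delta$ be a lattice polygon with at least four vertices, let $\bP_\Delta$ be its toric surface and let $X_\Delta=\Bl_e\bP_\Delta$. Following \cite[Def.~4.3]{CLTU}, we call $\Delta$ a \emph{Lang--Trotter polygon} if the following hold over $\bC$ for some integer $m$:
\begin{enumerate}
\item the normalized area $\Vol(\Delta)$ is $m^2$, and $|\partial\Delta\cap\bZ^2|=m$;
\item the linear system of $\Delta$ has a unique member with multiplicity at least $m$ at $e$, and this curve is irreducible with Newton polygon $\Delta$;
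\item for its proper transform $C\subset X_\Delta$, the line bundle $\cO(C)|_C$ is not torsion.
\end{enumerate}
Then $C^2=0$ and $p_a(C)=1$, so $(C,X_\Delta)$ is a \emph{toric elliptic pair}, and $\oEff(X_\Delta)$ is not polyhedral in characteristic~$0$.

The examples in \cite{CLTU} consist of polygons found by computer, an infinite sequence of pentagons and an infinite sequence of heptagons. The largest has $19$ vertices and Picard number $18$, and the authors ask whether the Picard number of a toric elliptic pair is bounded. Later work has concerned polygons with few vertices: Pratt \cite{Pr} classified the triangles that give elliptic pairs, and Khurmi \cite{Kh} showed that no quadrilateral is Lang--Trotter. We show that there is no bound.

\begin{theorem}\label{main}
For every $n\ge21$ there are infinitely many inequivalent Lang--Trotter polygons with $n$ vertices for which $C$ is smooth. In particular, toric elliptic pairs exist with every Picard number $\rho\ge20$.
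\end{theorem}

In characteristic $p$ the bundle $\cO(C)|_C$ becomes torsion, and non-polyhedrality may be lost. For each $p<2000$, a Lang--Trotter polygon for which it survives is listed in \cite[Database~10.2]{CLTU}. The introduction of that paper suggests that one exists for every $p$, and describes this as beyond its methods.

\begin{theorem}\label{charp}
Let $\Pi$ be a finite set of primes $p\ge7$. For every $n\ge21$, infinitely many of the polygons $\Delta$ in Theorem~\ref{main} have the property that $\oEff(X_\Delta)$ is not polyhedral in characteristic $p$ for all $p\in\Pi$.
\end{theorem}

Together with the examples of \cite{CLTU} for $p=2,3,5$, this gives:

\begin{corollary}
For every prime $p$ there is a Lang--Trotter polygon $\Delta$ such that $\oEff(X_\Delta)$ is not polyhedral in characteristic $p$.
\end{corollary}

A blown-up toric surface has no moduli, so it seems to leave no room for general position arguments. We recover a parameter as follows. Let $S_\lambda$ be the blow-up of $\bP^2$ at $N$ infinitely near points of the curve $y=x^\lambda$, starting at $(1,1)$. These surfaces form an algebraic family over the $\lambda$-line. In \S\ref{sec:toric} we show that, for each integer $\lambda\ge2$, the complement of $N+5$ points in $S_\lambda$ is an open subset of a blown-up toric surface. The fan depends on $\lambda$. It is therefore enough to find, on the \emph{general} member of the family, a suitable curve of genus one that misses these points. We find it by deforming from $\lambda=3$, where $y=x^\lambda$ is a cuspidal cubic and all negative curves are under control (\S\S\ref{sec:cusp}--\ref{sec:deform}). Theorem~\ref{charp} is proved in \S\ref{sec:p} by taking $\lambda$ close to $3$ $p$-adically.

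The use of an exponent as a parameter was suggested by the pentagons and heptagons of \cite[\S6]{CLTU}, whose elliptic curves depend algebraically on such an exponent. The Weyl group and period arguments in \S\ref{sec:cusp} are standard for anticanonical surfaces, see \cite{Ha,Lo,Mc}.

Two further questions of \cite{CLTU} are not settled here. We do not know whether the Mordell--Weil rank of a toric elliptic pair is bounded. We also do not determine the density of polyhedral primes, which for pairs with a nodal curve is studied under GRH by Ramakrishnan \cite{Ra}. We only show, in \S\ref{sec:primes}, that there are infinitely many polyhedral primes when the minimal model has Picard number~$3$.

\section{Toric models of blow-ups along $y=x^\lambda$}\label{sec:toric}

In this section the base field is algebraically closed of any characteristic.

\begin{notation}\label{not}
Fix integers $N\ge1$ and $\lambda\ge2$. Let $x,y$ be affine coordinates on $\bP^2$. Let $S=S_\lambda$ be obtained by blowing up $(1,1)$ and then, $N-1$ more times, the point where the last exceptional curve meets the proper transform of $\{y=x^\lambda\}$. Write $R_1,\dots,R_N$ for the proper transforms of the exceptional curves, $E_1,\dots,E_N$ for their total transforms, and $H$ for the class of a line. So $R_j=E_j-E_{j+1}$ for $1\le j<N$, and $R_N=E_N$.

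Let $A$, $R_0$, $L_x$, $L_y$, $L_\infty$ be the proper transforms of $\{y=x^\lambda\}$, $\{x=1\}$, $\{x=0\}$, $\{y=0\}$ and the line at infinity. Put
\[
D=L_x+L_y+L_\infty+A+R_0+\dots+R_N.
\]
The singular locus $Z$ of $D$ consists of $N+5$ points: the three coordinate points of $\bP^2$, the point $(1,0)$, the points $R_j\cap R_{j+1}$ for $0\le j<N$, and $R_N\cap A$.
\end{notation}

Let $\Sigma$ be the complete fan with the $N+5$ rays spanned by
\[
(0,1),\ \ (-1,\lambda),\ \ (-1,0),\ \ (-N,-1),\ \dots,\ (-1,-1),\ (0,-1),\ \ (\lambda+1,-\lambda).
\]
Let $X$ be the blow-up of the toric surface $\bP_\Sigma$ at $e$, with exceptional curve $E$.

\begin{proposition}\label{immersion}
There is an open immersion $S\setminus Z\hookrightarrow X$. Its image contains no torus-fixed point, and it identifies the components of $D$ with the toric boundary divisors.
\end{proposition}

\begin{proof}
Set $w=1-x$ and $s=y/x^\lambda$. These functions identify $U=S\setminus D$ with $(\bA^1\setminus\{0,1\})^2$. Map $U$ to $\bG_m^2$ by
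\[
u=\frac{1-w}{1-s},\qquad v=\frac sw .
\]
Then
\[
u-1=\frac{s-w}{1-s},\qquad v-1=\frac{s-w}{w},\qquad uv-1=\frac{s-w}{w(1-s)}.
\]
The ideal of $e$ pulls back to the principal ideal $(s-w)$, so the map lifts to a morphism $U\to\Bl_e\bG_m^2$. It sends the curve $s=w$ injectively to $E$. Away from that curve it is inverted by $w=(u-1)/(uv-1)$, $s=vw$.

The functions $u,v$ are units on $U$. Their orders along the components of $D$ are listed below. The last column gives a monomial that restricts to a non-constant function on the component.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
\text{component}&(\ord u,\ord v)&\text{restriction}\\\hline
L_y&(0,1)&u=x\\
L_\infty&(-1,\lambda)&u^\lambda v=-y/x\\
A&(-1,0)&v=1/(1-x)\\
R_j\ (1\le j\le N)&(-j,-1)&uv^{-j}=w^j/(1-s)\\
R_0&(0,-1)&u=1/(1-y)\\
L_x&(\lambda+1,-\lambda)&u^\lambda v^{\lambda+1}=(-1)^\lambda y
\end{array}
\]
Near a point of $D\setminus Z$ the divisors of $u$ and $v$ are supported on a single component. Hence the map extends there to a morphism into the affine chart of the corresponding ray. It sends the component non-constantly into the one-dimensional orbit. We obtain a quasi-finite birational morphism $S\setminus Z\to X$. As $X$ is normal, it is an open immersion by Zariski's main theorem.
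\end{proof}

\begin{corollary}\label{criterion}
Work over $\bC$. Let $C\subset S\setminus Z$ be a smooth projective curve of genus one that meets every component of $D$. Suppose that $C^2=0$ and that $\cO(C)|_C$ is not torsion. Then $\Sigma$ is the normal fan of a Lang--Trotter polygon with elliptic pair $(C,X)$.
\end{corollary}

\begin{proof}
View $C$ as a curve in $X$. Its image $\Gamma\subset\bP_\Sigma$ misses the fixed points and meets every boundary divisor. So $\Gamma$ is an ample Cartier divisor. Its polygon $\Delta$ has normal fan $\Sigma$ and is the Newton polygon of $\Gamma$. With $m=C\cdot E$ we have
\[
0=C^2=\Vol(\Delta)-m^2,\qquad 0=K_X\cdot C=m-|\partial\Delta\cap\bZ^2|.
\]
Finally $h^0(X,C)=1$, because $\cO(C)|_C$ is non-trivial of degree $0$.
\end{proof}

\section{The cuspidal fiber}\label{sec:cusp}

In this section $N\ge10$ and $S=S_3$. We write $B$ for the curve $A\subset S_3$ and $K$ for the canonical class. Then $B\sim-K$ is a cuspidal rational curve with cusp at $[0:1:0]$, and $x$ is a coordinate on its smooth locus. The sum of the $x$-coordinates of a divisor on the smooth locus depends only on its class in $\Pic(B)$, and it identifies $\Pic^0(B)$ with $\bG_a$. Restriction to $B$ therefore defines a homomorphism $\chi$ from $\Pic(S)$ to the base field, with $\chi(H)=0$ and $\chi(E_j)=1$. Writing $\deg v=v\cdot H$, we have
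\begin{equation}\label{period}
\chi(v)=-K\cdot v-3\deg v .
\end{equation}
By adjunction, a negative curve other than $B$ is either a $(-1)$-curve or a $(-2)$-curve disjoint from $B$. In the second case $\chi$ vanishes on it.

All of this holds in any characteristic. For the rest of this section and in \S\ref{sec:deform} we work over $\bC$. By \eqref{period}, a $(-2)$-curve then has degree $0$, so it is one of $R_1,\dots,R_{N-1}$.

Let $W$ be the Weyl group, generated by the reflections in $H-E_1-E_2-E_3$ and in the classes $E_j-E_{j+1}$. Let $\delta_0=3H-E_1-\dots-E_9$. On the blow-up $S'$ of $\bP^2$ at $N$ very general points, $W$ permutes the markings by Cremona transformations. Hence, on $S'$, all classes in $W\delta_0$ are nef and all classes in $WE_N$ are classes of $(-1)$-curves.

\begin{lemma}\label{minusone}
If $f\in WE_N$ and $f\cdot R_j\ge0$ for $1\le j<N$, then $f$ is the class of a $(-1)$-curve on $S$.
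\end{lemma}

\begin{proof}
The class $f$ is effective by Riemann--Roch, and $f^2<0$. So $f\cdot R<0$ for some negative curve $R$. This curve is neither $B$ nor a $(-2)$-curve. It is therefore a $(-1)$-curve, and it deforms to a $(-1)$-curve on $S'$. On $S'$ both classes are represented by irreducible curves, so $f\cdot R<0$ forces $f=R$.
\end{proof}

Given $\delta=g\delta_0$ with $g\in W$, put $\alpha=g(E_1-E_2)$. Let $\tau_\delta\in W$ be the reflection in $\alpha$ followed by the reflection in the root $\alpha+\delta$. Then
\begin{equation}\label{transl}
\tau_\delta^k(v)=v+k(v\cdot\delta)\alpha+\big(k^2(v\cdot\delta)-k(v\cdot\alpha)\big)\delta .
\end{equation}

\begin{lemma}\label{generic}
There is $\delta\in W\delta_0$ such that $\delta\cdot R_j>0$ for $1\le j\le N$ and $\delta\cdot(H-E_i-E_j)>0$ for all $i\ne j$.
\end{lemma}

\begin{proof}
We claim that for any non-zero linear forms $l_1,\dots,l_r$ on $K^\perp$, there is an element of $W\delta_0$ at which none of them vanishes. The orbit spans $K^\perp_\bQ$, since its span contains $\delta_0$ and all $E_i-E_j$. This is the case $r=1$. By induction, choose $\delta'$ in the orbit with $l_1(\delta')\cdots l_{r-1}(\delta')\ne0$, and choose $\delta''$ in the orbit with $l_r(\delta'')\ne0$. If they are proportional we are done. Otherwise $\delta'\cdot\delta''\ne0$ by the Hodge index theorem. By \eqref{transl}, each $l_i(\tau_{\delta'}^k\delta'')$ is then a non-zero polynomial in $k$, and the claim follows.

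Apply the claim to the forms given by $E_i$, $E_i-E_j$ and $H-E_i-E_j$. The resulting class is nef on $S'$, so it is positive on all $E_i$ and $H-E_i-E_j$. Its multiplicities are distinct, and we permute them into decreasing order.
\end{proof}

Three points of $Z$ lie on $B$: the cusp and the points $x=0$ and $x=1$. Let $Z'$ be the set of the other $N+2$ points.

\begin{proposition}\label{contraction}
Let $N\ge11$ and $M>0$. There are disjoint $(-1)$-curves $f_1,\dots,f_{N-8}$ on $S$ such that
\begin{enumerate}
\item each $f_i$ has degree at least $M$ and meets each of $R_1,\dots,R_N$;
\item their union contains at most $(N-11)/2$ points of $Z'$.
\end{enumerate}
Contracting them gives a del Pezzo surface $T$ of degree $1$.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma~\ref{generic} and put $e_j=\tau_\delta^k(E_j)$ and $\ell_{ij}=\tau_\delta^k(H-E_i-E_j)$. After division by $k^2$, each of these classes tends to a positive multiple of $\delta$. So for $k\gg0$ they all satisfy (1), and they are $(-1)$-curves by Lemma~\ref{minusone}. From their intersection numbers we see that the $e_j$ are pairwise disjoint, that for fixed $j$ the $\ell_{ij}$ are pairwise disjoint, and that for fixed $i$ the $N-1$ curves $e_j\cup\ell_{ij}$ with $j\neq i$ are pairwise disjoint.

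It follows that a point of $S$ lies in $e_j\cap\ell_{ij}$ for at most one ordered pair $(i,j)$. Since $|Z'|<2N$, we can fix $i$ so that at most one point of $Z'$ lies in $\bigcup_{j\neq i}(e_j\cap\ell_{ij})$. Then
\[
\sum_{j\ne i}\big(|Z'\cap e_j|+|Z'\cap\ell_{ij}|\big)\le N+3 .
\]
For each $j\ne i$ keep whichever of $e_j$, $\ell_{ij}$ contains fewer points of $Z'$. This gives $N-1$ disjoint curves containing at most $(N+3)/2$ points of $Z'$ in total. Discard the seven that contain the most. Either the remaining curves miss $Z'$, or we have discarded at least seven points. In both cases (2) holds.

The image of $B$ in $T$ is an irreducible anticanonical curve of self-intersection $1$. A curve of $T$ disjoint from it would lift to a $(-2)$-curve of $S$ disjoint from all $f_i$. There is none by (1), so $-K_T$ is ample.
\end{proof}

\section{Varying the exponent}\label{sec:deform}

Fix $N\ge16$. Replacing $x^\lambda$ by its Taylor polynomial $\sum_{j\le N}\binom\lambda j(x-1)^j$ in Notation~\ref{not}, we get a smooth projective family of surfaces $S_\lambda$ over the $\lambda$-line, defined over $\bQ$. The points of $Z$ form $N+5$ sections of this family.

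Choose curves $f_i\subset S_3$ as in Proposition~\ref{contraction}, with $M$ to be specified below. They deform over a Zariski neighborhood of $\lambda=3$. Contracting them, we get a family of del Pezzo surfaces $T_\lambda$ of degree $1$ with marked points $z_1(\lambda),\dots,z_{N-8}(\lambda)$. All of this is defined over $\bQ$, since a $(-1)$-curve is determined by its class. We identify $B$ with its image in $T_3$. By \eqref{period}, the point $z_i(3)\in B$ has $x$-coordinate
\[
t_i=1-3\deg f_i<0 .
\]
The base point of $|-K_{T_3}|$ is the smooth point of $B$ with $x$-coordinate
\[
\chi\Big(-K+\sum_i f_i\Big)=-N+\sum_i t_i .
\]
This number is different from $0$, $1$ and all $t_i$. So for $\lambda$ near $3$ the base point of $|-K_{T_\lambda}|$ is neither one of the $z_i(\lambda)$ nor in the image of $Z$. Let $C_i(\lambda)$ be the unique anticanonical curve through $z_i(\lambda)$. At $\lambda=3$ all these curves equal $B$. The main point is that they separate as $\lambda$ moves.

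\begin{lemma}\label{separate}
If $M$ is large enough in terms of $N$, then $C_1(\lambda),\dots,C_{N-8}(\lambda)$ are pairwise distinct for all but finitely many $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $C_1(\lambda)=C_2(\lambda)$ for all $\lambda$ near $3$. This curve is the zero locus of a bivector field on $T_\lambda$ that depends holomorphically on $\lambda$ and vanishes at $z_1$ and $z_2$. On $S_\lambda$ it becomes a rational bivector field $F_\lambda(x,y)\,\partial_x\wedge\partial_y$ with at most simple poles along the $N-10$ curves $f_l$, $l\ge3$, and no other poles. We normalize it so that $F_3=y-x^3$. Consider the rational function
\[
g(x)=\frac{\partial F_\lambda}{\partial\lambda}(x,x^3)\Big|_{\lambda=3}.
\]
It is regular away from $x=1$, $x=\infty$ and the points $t_l$, $l\ge3$. We examine these in turn.

Near $t_l$, write $F_\lambda=G_\lambda/\varphi_\lambda$, where $\varphi_\lambda$ is a local equation of $f_l$ and $G_\lambda$ is holomorphic. Since $G_3$ vanishes on $B$ and $f_l$ is transverse to $B$, the function $g$ has at most a simple pole at $t_l$.

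Near the cusp, $F_\lambda/y^3$ is a holomorphic function of $\lambda$, $x/y$ and $1/y$. On $B$ the last two equal $x^{-2}$ and $x^{-3}$. Hence
\begin{equation}\label{infinity}
g(x)=x^9\big(c+O(x^{-2})\big)\quad\text{as }x\to\infty
\end{equation}
for some constant $c$.

Near the point $x=1$ of $B$, the surface $S_\lambda$ has coordinates $\xi=x-1$ and $\eta=(y-x^\lambda)/\xi^N$, and $\partial_x\wedge\partial_y=\xi^{-N}\partial_\xi\wedge\partial_\eta$. No $f_l$ passes through this point, as $t_l\ne1$. So $\xi^{-N}F_\lambda$ is holomorphic in $(\xi,\eta,\lambda)$, and it equals $\eta$ at $\lambda=3$. Thus $F_\lambda=y-x^\lambda+(\lambda-3)\xi^NG(\xi,\eta,\lambda)$ with $G$ holomorphic. Differentiating, we get
\begin{equation}\label{pade}
g(x)=-x^3\log x+O\big((x-1)^N\big).
\end{equation}

Now put $t_0=N-\sum_{l\ge3}t_l$ and
\[
q(x)=\frac{x-t_0}{1-t_0}\prod_{l\ge3}\frac{x-t_l}{1-t_l}.
\]
This polynomial has degree $N-9$ and its roots add up to $N$. Therefore $q(x)/(x-1)^N=x^{-9}(c'+O(x^{-2}))$ at infinity. The rational form $g\,q\,(x-1)^{-N}dx$ has poles only at $1$ and $\infty$, and by \eqref{infinity} its residue at $\infty$ is zero. By the residue theorem and \eqref{pade},
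\begin{equation}\label{residue}
\Res_{x=1}\frac{q(x)\,x^3\log x}{(x-1)^N}\,dx=0 .
\end{equation}
On the other hand $|1-t_l|\ge3M$ for $l\ge3$, and also $|1-t_0|\ge3M$. So the coefficients of $q-1$ are $O(1/M)$, with a constant depending only on $N$. The fourth derivative of $x^3\log x$ is $6/x$. Hence the left side of \eqref{residue} equals
\[
(-1)^{N-1}\,\frac{6\,(N-5)!}{(N-1)!}+O(1/M),
\]
which is non-zero for large $M$. This is a contradiction.
\end{proof}

From now on $M$ is fixed as in Lemma~\ref{separate}.

\begin{proposition}\label{allbut}
Let $N\ge16$. For all sufficiently large integers $\lambda$, the fan $\Sigma$ of \S\ref{sec:toric} is the normal fan of a Lang--Trotter polygon with smooth curve $C$.
\end{proposition}

\begin{proof}
We first choose one of the curves $C_i(\lambda)$. Take $\lambda\ne3$ very close to $3$ in the complex topology. The $C_i(\lambda)$ are $N-8$ distinct members of the anticanonical pencil, all close to $B$. The discriminant of $|-K_{T_3}|$ has a zero of order $2$ at the cuspidal member $B$, so at most two of them are singular. The image in $T_\lambda$ of a point of $Z$ lies on exactly one member of the pencil. This member can be close to $B$ only if, at $\lambda=3$, the point lies on $B\cup f_1\cup\dots\cup f_{N-8}$. By Proposition~\ref{contraction} there are at most $3+(N-11)/2$ such points. For $N\ge16$ we have
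\[
N-8>2+3+\frac{N-11}{2}.
\]
So for some $i$ the curve $C_i(\lambda)$ is smooth, misses the image of $Z$, and misses $z_l(\lambda)$ for all $l\ne i$. These conditions are Zariski open in $\lambda$. Hence they hold, with the same $i$, for all but finitely many $\lambda$.

For such $\lambda$, let $C\subset S_\lambda\setminus Z$ be the proper transform of $C_i(\lambda)$. It is a smooth curve of genus one with
\[
C^2=0,\qquad C\sim-K+\sum_{l\ne i}f_l .
\]
Let $\lambda>3$ be an integer. We check that $C$ meets every component of $D$. It meets $R_1,\dots,R_N$ by Proposition~\ref{contraction}(1). It meets $L_x$, $L_y$ and $L_\infty$, which have class $H$. It meets $R_0\sim H-E_1$, because it is not contained in a line. Finally $A\sim-K+(\lambda-3)H$, so $C\cdot A=(\lambda-3)\deg C>0$.

It remains to show that $\cO(C)|_C$ is not torsion. The morphism from $S_\lambda$ to $Y_\lambda=\Bl_{z_i(\lambda)}T_\lambda$ is an isomorphism near $C$, and $C$ is anticanonical on $Y_\lambda$. On $Y_3$ the anticanonical curve $B$ has self-intersection $0$, and its normal bundle is the element $-N+\sum_{l\ne i}t_l\ne0$ of $\bG_a$. This element is not torsion, so $h^0(Y_3,-kK_{Y_3})=1$ for all $k\ge1$. By semicontinuity, $h^0(Y_\lambda,kC)=1$ for $1\le k\le12$ and all but finitely many $\lambda$. By \cite[Lemma--Def.~3.2]{CLTU}, the order of $\cO(C)|_C$ is the least $k\geq 1$ with $h^0(Y_\lambda,kC)>1$, so it exceeds $12$. When $\lambda$ is an integer, $\cO(C)|_C$ is a rational point of the elliptic curve $\Pic^0(C)$ over $\bQ$. By Mazur's theorem \cite{Ma}, a rational torsion point has order at most $12$. So $\cO(C)|_C$ is not torsion, and Corollary~\ref{criterion} applies.
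\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{allbut} with $N=n-5$. The polygon has $n$ vertices, so $X_\Delta$ has Picard number $n-1$. The cone of $\Sigma$ spanned by $(-1,\lambda)$ and $(-1,0)$ has index $\lambda$. As $\lambda$ grows we therefore get infinitely many inequivalent polygons.
\end{proof}

\begin{remark}
If $C\sim dH-\sum m_jE_j$, then $m=(\lambda+1)d$. In the order in which the rays of $\Sigma$ were listed, the edges of $\Delta$ have lattice lengths
\[
d,\ \ d,\ \ (\lambda-3)d,\ \ m_N,\ \ m_{N-1}-m_N,\ \dots,\ m_1-m_2,\ \ d-m_1,\ \ d .
\]
\end{remark}

\section{Positive characteristic}\label{sec:p}

\begin{lemma}\label{ten}
Let $N=10$ and $S=S_3$, over an algebraically closed field of characteristic $p\ge7$. Then $\oEff(S)$ is not polyhedral.
\end{lemma}

\begin{proof}
Here $K^2=-1$, and $\Lambda=K^\perp\subset\Pic(S)$ is an even unimodular lattice of signature $(1,9)$. The vector $\omega=H-3K$ lies in $\Lambda$ and has $\omega^2=10$. By \eqref{period},
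\[
\chi(v)=-3\,(\omega\cdot v)\bmod p\qquad\text{for }v\in\Lambda .
\]
Choose integers $a,b$ with $1+a^2+b^2\equiv0\pmod p$. Put $\delta_1=\delta_0+E_9-E_{10}$ and
\[
\delta=\delta_1+a(E_1-E_2)+b(E_3-E_4)+(a^2+b^2)\delta_0\in\Lambda .
\]
Then $\delta^2=0$, $\delta\cdot\delta_0=1$ and $\deg\delta=3(1+a^2+b^2)$. So $\delta$ is a primitive isotropic vector in the closure of the positive cone, and $\chi(\delta)=0$. The reflection in a $(-2)$-curve $R$ preserves these properties, because $\chi(R)=0$. If $\delta\cdot R<0$, it lowers the degree of $\delta$ with respect to a fixed ample divisor. We may therefore assume that $\delta$ is non-negative on all $(-2)$-curves.

If $f$ is a $(-1)$-curve, then $f-K$ is an effective isotropic class. Hence $\delta\cdot f=\delta\cdot(f-K)\ge0$, with equality only if $f$ lies in the span of $K$ and $\delta$. Also $\delta\cdot B=0$. Thus $\delta$ is nef.

Suppose that $\oEff(S)$ is polyhedral. By \cite[Prop.~2.3]{CLTU} it is generated by negative curves, and $\delta$ lies in the relative interior of a facet. So $\delta^\perp$ is spanned over $\bQ$ by negative curves. By the previous paragraph, the classes of $(-2)$-curves then generate a sublattice of finite index in
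\[
\delta^\perp/\langle K,\delta\rangle\cong(\delta^\perp\cap\Lambda)/\bZ\delta\cong\bE_8 .
\]
The square of this index is the discriminant of a root lattice of rank $8$. Such a discriminant is not divisible by $p^2$ for $p\ge7$. Since $\chi$ vanishes on $\delta$ and on all $(-2)$-curves, it vanishes on $\delta^\perp\cap\Lambda$. By unimodularity, $\omega$ is congruent to a multiple of $\delta$ modulo $p\Lambda$. So $p$ divides $\omega^2=10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charp}]
Let $N=n-5$. Take any large integer $\lambda$ with $\lambda\equiv3\pmod{p^N}$ for all $p\in\Pi$, and let $\Delta$ be the polygon of Proposition~\ref{allbut}. Work in characteristic $p\in\Pi$. Then $x^\lambda\equiv x^3$ modulo $(x-1)^{N+1}$, so $S_\lambda=S_3$. This surface maps birationally onto the surface of Lemma~\ref{ten}. Hence $\oEff(S_\lambda)$ is not polyhedral \cite[Lemma~2.2]{CLTU}.

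Proposition~\ref{immersion} holds in characteristic $p$. Restriction gives a surjection $\Cl(X_\Delta)\to\Cl(S_\lambda\setminus Z)=\Pic(S_\lambda)$ that maps the effective cone onto the effective cone. If $\oEff(X_\Delta)$ were polyhedral, its image would be a closed polyhedral cone, hence equal to $\oEff(S_\lambda)$. So $\oEff(X_\Delta)$ is not polyhedral.
\end{proof}

\section{Polyhedral primes}\label{sec:primes}

Let $\Delta$ be a Lang--Trotter polygon with $C$ smooth, and let $(C,Y)$ be the minimal model of its elliptic pair. A prime $p$ of good reduction is called \emph{polyhedral} if $\oEff(Y)$ is polyhedral in characteristic $p$. In \cite[\S5]{CLTU}, positive density of polyhedral primes is deduced in one example from the Lang--Trotter conjecture. Infinitude holds unconditionally, by a classical argument that goes back to P\'olya in the multiplicative case; compare \cite{MSS}.

\begin{proposition}
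If $Y$ has Picard number $3$, there are infinitely many polyhedral primes.
\end{proposition}

\begin{proof}
The root lattice of the pair has rank $7$. Choose a root $\beta\in\bE_8$ outside its span, and lift it to a divisor class on the minimal resolution of $Y$. Let $P=\res(\beta)$ and $Q=\res(C)$ be the restrictions to $C$. They are rational points of $\Pic^0(C)$, and $Q$ has infinite order. By \cite[Cor.~3.18]{CLTU}, a good prime $p$ is polyhedral if $P+kQ$ reduces to zero modulo $p$ for some $k$. Suppose this happens for only finitely many $p$. Then the infinitely many non-zero points $P+kQ$ are integral outside a fixed finite set of primes. This contradicts Siegel's theorem \cite[Ch.~IX]{Si}.
\end{proof}

This applies to Polygons 19, 24 and 111 of \cite{CLTU}, which are shown there to have non-polyhedral primes of positive density. So each of them has infinitely many primes of both kinds.

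\end{document}
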